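\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\sR}{{}^{*}\mathbb R}
\newcommand{\sZ}{{}^{*}\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation*}{Notations}

\begin{document}
\title{A Wiener-Ikehara theorem for Euler products with arbitrary zeros and poles on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small\tableofcontents}

\begin{abstract}
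Let $F$ be an Euler product whose Chebyshev function is nondecreasing, or only moderately
decreasing, and which is meromorphic on its line of convergence. We determine exactly which
configurations of zeros and poles occur on that line, and deduce a prime number theorem with an
explicit main term, assuming neither holomorphy nor nonvanishing. The main point is that the
structure persists when $F$ is meromorphic only on a finite segment. The zeros and poles then
form a bounded number of arithmetic progressions with a bounded number of exceptions, and for a
nondecreasing Chebyshev function the bounds depend only on the order of the real pole. The proof
rests on a form of Cohen's idempotent theorem for functions which are integer valued only on an
interval.
\end{abstract}

\section{Introduction}

The Wiener-Ikehara theorem and its history are treated in \cite[Ch.~III]{Ko}. We are concerned
with its best known use, the counting of primes, which can be put as follows.

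\begin{theorem}[Hadamard, de la Vall\'ee Poussin, Wiener, Ikehara]\label{th:classical}
Let $\psi$ be nondecreasing and let $-F'(s)/F(s)=\int_{1^-}^\infty x^{-s}\,d\psi(x)$ for
$\Re s>1$. If $F$ has a simple pole at $s=1$ and is holomorphic at the other points of the line
$\Re s=1$, then $F$ has no zero on this line and $\psi(x)\sim x$.
\end{theorem}

The hypotheses have been weakened in three directions.
\begin{itemize}
\item On the Tauberian side, de Roton and R\'ev\'esz \cite{RR} extended Tenenbaum's effective
theorem \cite[Ch.~II.7]{Te} to slowly and moderately decreasing functions, and allowed finitely
many additional singular terms on the line. Exact, quantified and local versions are given in
\cite{DV}, \cite{De} and \cite{TV}. In such theorems the singular terms are part of the data.
\item If the real pole has higher order, zeros can appear on the line, as Beurling already knew
\cite{Be}. When there is no other pole, their order is at most half that of the real pole
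\cite[Ch.~1]{MM}. Related results are in \cite{Na,Se}, and finitely many oscillating main terms
are admitted in \cite{Re,TV}.
\item There are infinitely many poles on the line when the norms of the primes lie in a
geometric progression. This happens for additive arithmetical semigroups \cite{IMW} and for
hyperbolic flows which are not weak mixing \cite{PP}.
\end{itemize}

In this paper nothing is assumed about the position, the number or the orders of the zeros and
poles. We show that the phenomena just listed, superposed, are the only ones. If $\psi$ is
nondecreasing and $F$ is meromorphic on the line, with a pole of order $M$ at $s=1$, then
\[
\psi(x)=\sum_{\gamma}d_0(\gamma)\frac{x^{1+i\gamma}}{1+i\gamma}
+\sum_{j=1}^{J}\log q_j\sum_{q_j^k\le x}D_j(k)\,q_j^k+o(x)
\]
away from the jumps of the main term. Here the first sum is finite and has integer coefficients,
$J\le M$, and the $D_j$ are nonnegative exponential polynomials with integer coefficients. We
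characterize the possible zeros and poles (Theorem~\ref{th:global}) and realize every possibility
by a product over the rational primes (Theorem~\ref{th:converse}). Our main result,
Theorem~\ref{th:local}, needs meromorphy only for $|\Im s|\le 2T$. It gives the same structure for
$|\Im s|\le T$, with a number of terms bounded in terms of $M$ alone, and a corresponding error
term.

The link between integer masses and arithmetic progressions is not new. Meyer \cite{Me} obtained
it from Cohen's theorem \cite{Co}; see \cite[Theorem~1.5]{Kl}. Favorov \cite{Fa} applied it to
exponential polynomials and Dirichlet series, and it is used for the zeros and poles on a whole
vertical line in the proof of Theorem~14.1 of the preprint \cite{Pre}. Thus the periodicity in
Theorem~\ref{th:global} is an instance of a known mechanism. What we add is the exact
characterization, the resulting prime number theorem, and above all the uniform result on a finite
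segment. That result is not covered by the quantitative idempotent theorems of \cite{GS,Sa}, which
require integrality on the whole group. Two limitations should be stated. The constant in the
uniform result comes from compactness and is not explicit, and nothing new follows for the Riemann
zeta function itself.

Section~\ref{sec:decrease} turns the Tauberian condition into positive definiteness.
Section~\ref{sec:prelim} contains two lemmas on abelian groups, from which the structure theorems
are derived in Section~\ref{sec:structure}. The Tauberian step is taken in
Section~\ref{sec:comparison}, and the results on Euler products are stated and proved in
Section~\ref{sec:main}.

\begin{notation*}
We put $\widehat\phi(t)=\int_\RR e^{-itu}\phi(u)\,du$, write $\one_E$ for the indicator of $E$, and
set $\delta=\one_{\{0\}}$. A function $f$ on an abelian group $\Gamma$ is positive definite if
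$\sum_{i,j}c_i\overline{c_j}f(t_i-t_j)\ge0$ for all finite families $c_i\in\CC$, $t_i\in\Gamma$.
No continuity is required. The linear span of these functions is denoted by $\BB(\Gamma)$. By
Bochner's theorem it consists of the Fourier-Stieltjes transforms of measures on the compact dual
of the discrete group $\Gamma$. It is stable under translation and under restriction to subgroups.
\end{notation*}

\section{Moderate decrease and positive definite divisors}\label{sec:decrease}

Throughout, $\psi$ is a real, right-continuous function of locally bounded variation which
vanishes on $(-\infty,1)$, and $\AAA(s)=\int_{1^-}^\infty x^{-s}\,d\psi(x)$ converges for
$\Re s>1$. In particular $\psi(x)\ll_\ve x^{1+\ve}$. We use the Tauberian condition introduced in
\cite{RR}.

\begin{definition}
The function $\psi$ is \emph{moderately decreasing with slope $B$} if
\[
\psi(y)-\psi(x)\ge -B(y-x)-x\varphi(x)\qquad(1\le x\le y)
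\]
for some nonincreasing real function $\varphi$ on $[1,\infty)$ which tends to $0$. Since $B$ may
be increased, we always take it to be a nonnegative integer.
\end{definition}

\begin{lemma}\label{l:monotone}
If $\psi$ is moderately decreasing with slope $B$, there is a locally bounded function $r(x)=o(x)$
such that $\psi_1(x)=\psi(x)+B(x-1)+r(x)$ is nonnegative, nondecreasing and right-continuous on
$[1,\infty)$.
\end{lemma}

\begin{proof}
Take $\psi_1(x)=\sup_{1\le y\le x}\max\{0,\psi(y)+B(y-1)\}$. The definition gives
$0\le r(x)\le|\psi(1)|+\sup_{1\le y\le x}y\varphi(y)=o(x)$.
\end{proof}

We extend $\psi_1$ by $0$ to $(-\infty,1)$. On $[0,\infty)$ we define the positive measure
$d\nu(u)=e^{-u}\,d\psi_1(e^u)$ and the function $\rho(u)=e^{-u}r(e^u)$, which is bounded and tends
to $0$. For $\Re z>0$,
\begin{equation}\label{eq:laplace}
\int e^{-zu}\,d\nu(u)=\AAA(1+z)+\frac Bz+(1+z)\int_0^\infty\rho(u)e^{-zu}\,du .
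\end{equation}

\begin{definition}
An \emph{Euler product of slope $B$} is a function $F$, holomorphic and without zeros for
$\Re s>1$, such that $-F'/F=\AAA$ with $\psi$ moderately decreasing with slope $B$. If $F$ is
meromorphic at $1+it$, then $m(t)$ denotes the order of its pole there, a zero being counted
negatively. Thus $m(t)$ is the residue of $\AAA$ at $1+it$.
\end{definition}

Zeta functions of Beurling primes or of periodic orbits, normalized to have abscissa $1$, are
Euler products of slope $0$.

\begin{proposition}\label{p:posdef}
Let $F$ be an Euler product of slope $B$ which is meromorphic at $1$. There is a positive definite
$f:\RR\to\CC$ such that $f(t)=m(t)+B\delta(t)$ whenever $F$ is meromorphic at $1+it$.
\end{proposition}

\begin{proof}
The functions $f_\ve(t)=\ve\int e^{-(\ve+it)u}\,d\nu(u)$ are positive definite, and
$|f_\ve|\le f_\ve(0)$. Since $\rho(u)\to0$, formula \eqref{eq:laplace} gives
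$f_\ve(t)\to m(t)+B\delta(t)$ as $\ve\to0^+$ at every point in question, including $t=0$. By
Tychonoff's theorem the $f_\ve$ have a pointwise cluster point $f$ as $\ve\to0^+$, and it has the
required properties.
\end{proof}

\begin{definition}
A \emph{divisor} is a function $d:\RR\to\ZZ$ whose support has finitely many points in each
bounded set. It is \emph{finite} if its support is finite, and its \emph{size} is then
$\sum_t|d(t)|$. A \emph{comb of period $\tau>0$} is a nonzero, $\tau$-periodic, positive definite
divisor. Its \emph{size} is $\sum_{0\le a<\tau}|d(a)|$.
\end{definition}

A comb satisfies $|d|\le d(0)$, hence $d(0)\ge1$. Positive definiteness is easy to test here. A
finitely supported function $g$ on an abelian group is positive definite if and only if
$\sum_ag(a)\chi(a)\ge0$ for every character $\chi$. On $\RR$ and $\RR/\tau\ZZ$ it suffices, by
Kronecker's theorem, to use continuous characters. So a finite divisor $d_0$, and a periodic
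divisor $d_j$ of period $\tau_j=2\pi/h_j$, are positive definite exactly when
\begin{equation}\label{eq:D}
D_0(u)=\sum_\gamma d_0(\gamma)e^{i\gamma u}\quad(u\in\RR),\qquad
D_j(k)=\sum_{0\le a<\tau_j}d_j(a)e^{iakh_j}\quad(k\in\ZZ)
\end{equation}
are nonnegative, respectively.

\begin{remark}\label{r:slow}
Moderate decrease cannot be replaced in our results by slow decrease of $\psi(x)/x$. Let
\[
\psi(x)=\sum_{1\le k\le x}\int_k^x2\cos(2^k\log y)\,dy .
\]
The $k$th term is $O(2^{-k}x)$. Hence $e^{-u}\psi(e^u)$ is a uniform limit of Lipschitz functions,
and $\psi(x)/x$ is slowly decreasing. But
$\AAA(1+z)=\sum_k\sum_\pm k^{-z\pm i2^k}/(z\mp i2^k)$. So $F$ is meromorphic in $\CC$ with poles
exactly at $1\pm i2^k$, an infinite set containing no infinite progression.
\end{remark}

\section{Preliminary lemmas}\label{sec:prelim}

We use Cohen's theorem in the following form; see \cite{Co} or \cite[Ch.~3]{Ru}.

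\begin{theorem}[Cohen]\label{th:cohen}
An integer valued function $g\in\BB(\Gamma)$ is a finite integer combination of indicators of
cosets of subgroups of $\Gamma$.
\end{theorem}

The usual statement concerns the values $0$ and $1$. The general case follows because $g$ takes
finitely many values and the indicators of its level sets are polynomials in $g$.

A \emph{block over a subgroup $H$} is a nonzero, integer valued, $H$-invariant function supported
on finitely many cosets of $H$. Two subgroups are \emph{commensurable} if their intersection has
finite index in both.

\begin{lemma}\label{l:positive}
Let $g_1,\dots,g_J$, with $J\ge1$, be blocks over pairwise incommensurable subgroups. Then their
sum is not zero. If the sum is positive definite, so is each $g_j$.
\end{lemma}

\begin{proof}
A block over $H$ is the transform of a trigonometric polynomial times the Haar measure of the
annihilator $H^\perp$. Let $H,H'$ be incommensurable, say with $(H+H')/H$ infinite. Then
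$H^\perp\cap H'^\perp$ has infinite index in $H^\perp$, so $H'^\perp$ is a null set for the Haar
measure of $H^\perp$. The measures belonging to the $g_j$ are therefore nonzero and mutually
singular. Their sum is nonzero, and it is positive only if each of them is positive.
\end{proof}

Theorem~\ref{th:cohen} says nothing about which subgroups occur. The next lemma recovers them from
$g$ by finitely many operations, so that they inherit the discreteness of its support.

\begin{lemma}\label{l:blocks}
Let $\TT$ be a family of bounded integer valued functions on $\Gamma$ with the following
properties.
\begin{itemize}
\item[(a)] $\TT$ is translation invariant, and $\Phi(g_1,\dots,g_r)\in\TT$ whenever
$g_1,\dots,g_r\in\TT$ and $\Phi:\ZZ^r\to\ZZ$ satisfies $\Phi(0)=0$.
\item[(b)] If $K$ is a subgroup with $\one_K\in\TT$ and $q\ge1$ is an integer, then $qK$ has finite
index in $K$ and $\one_{qK}\in\TT$.
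\end{itemize}
Then every $g\in\TT\cap\BB(\Gamma)$ is a finite sum of blocks over pairwise incommensurable
subgroups $K_j$ with $\one_{K_j}\in\TT$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:cohen}, collect the terms whose subgroups are commensurable, and discard the
collections with sum zero. This gives $g=g_1+\dots+g_J$, with blocks over pairwise incommensurable
subgroups $H_j$. We show by induction on $J$ that each $H_j$ has a subgroup $K_j$ of finite index
with $\one_{K_j}\in\TT$. This suffices, and for $J=0$ there is nothing to prove.

Write $H\preceq H'$ if $H$ has finite image in $\Gamma/H'$. This is a partial order on
$\{H_1,\dots,H_J\}$, and we may assume that $H_1$ is minimal. Then each $H_j$ with $j\ge2$ has
infinite image in $\Gamma/H_1$. A nonzero finitely supported function on $\Gamma/H_1$ is fixed by
only finitely many translations. Writing $\Delta_xg=g(\cdot+x)-g$, we can therefore choose
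$x_j\in H_j$ successively so that
\[
g^*=\Delta_{x_J}\cdots\Delta_{x_2}g=\Delta_{x_J}\cdots\Delta_{x_2}g_1\ne0 .
\]
The first expression shows that $g^*\in\TT$, and the second that $g^*$ is a block over $H_1$. Its
group of periods $K$ contains $H_1$ with some finite index $q$.

Let $b_1,\dots,b_r$ represent the cosets of $H_1$ in the support of $g^*$. Suppose that
$g^*(x+b_i)=g^*(b_i)$ for all $i$. Then translation by $x$ maps this finite set of cosets
injectively into itself, hence onto itself, and preserves the values of $g^*$. So $x\in K$. The
converse is clear, and thus
\[
K=\{x\in\Gamma:\ g^*(x+b_i)=g^*(b_i)\ \text{for }1\le i\le r\}.
\]
As $g^*(b_i)\neq0$, property (a) gives $\one_K\in\TT$. By (b), the subgroup $K_1=qK\subset H_1$ has
finite index in $H_1$ and $\one_{K_1}\in\TT$. Hence $g_1\in\TT$ by (a), and the induction
hypothesis applies to $g-g_1$.
\end{proof}

\section{Periodicity derived from local assumptions}\label{sec:structure}

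We begin with the whole line. Apart from the assertions on positivity, this case is Meyer's
theorem.

\begin{proposition}\label{p:line}
A divisor $f$ is positive definite if and only if $f=d_0+d_1+\dots+d_J$, where $d_0$ is a finite
positive definite divisor and $d_1,\dots,d_J$ are combs whose periods have pairwise irrational
ratios. In that case $J\le f(0)$.
\end{proposition}

\begin{proof}
Sufficiency is clear. For necessity, let $\TT$ be the family of bounded divisors on $\Gamma=\RR$.
The subgroups with indicator in $\TT$ are the groups $\tau\ZZ$, $\tau\ge0$, so (a) and (b) hold.
Lemmas~\ref{l:blocks} and~\ref{l:positive} give the decomposition. Finally $d_0(0)\ge0$, and
$d_j(0)\ge1$ for $j\ge1$.
\end{proof}

In the next theorem the function is integer valued only on an interval, which contains no
nontrivial subgroup. We pass to an ultrapower of $\RR$, where it does contain one. Ultrapowers,
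and the recovery of subgroups as stabilizers in Lemma~\ref{l:blocks}, are familiar devices from
model theory.

\begin{theorem}\label{th:interval}
For every $M\ge1$ there is $C=C(M)\geq1$ with the following property. Let $T>0$, and let
$f:\RR\to\CC$ be positive definite with $f(0)\le M$. Suppose that on $[-2T,2T]$ the function $f$
is integer valued and has finite support. Then
\[
f=d_0+d_1+\dots+d_J\quad\text{on }[-T,T],
\]
where $d_0$ is a finite divisor, $d_1,\dots,d_J$ are combs, all of them have size at most $C$, and
$J\le\sum_{j\ge1}d_j(0)\le M$. Moreover, $d_0$ agrees on $[-T/C,T/C]$ with a finite positive
definite divisor.
\end{theorem}

\begin{proof}
By scaling we take $T=1$. Suppose that for each $n$ there is a function $f_n$ satisfying the
hypotheses for which the conclusion fails with $C=n$.

Fix a free ultrafilter on the positive integers; ``almost all $n$'' and limits in $n$ refer to it.
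Let $\sR$ be the ordered group of real sequences $t=(t_n)$, two sequences being identified if they
agree for almost all $n$. Let $\sZ$ be the subgroup of integer sequences. We identify real numbers
with constant sequences and put
\[
\Gamma=\{t\in\sR:\ \lim t_n=0\},\qquad f(t)=\lim f_n(t_n).
\]
Then $f$ is positive definite on $\sR$ and $f(0)\le M$. If $|t|\le2$, then $f(t)$ is an integer,
equal to $f_n(t_n)$ for almost all $n$.

\medskip\noindent\emph{The subgroups.} Let $\TT$ consist of the functions on $\Gamma$ of the form
$g(t)=\lim g_n(t_n)$, where $(g_n)$ is a uniformly bounded sequence of divisors. Property (a) is
clear. We claim that a nonzero subgroup $K$ with $\one_K\in\TT$ has the form
\[
K_\tau=\Gamma\cap\tau\,\sZ\qquad\text{for some }\tau\in\Gamma,\ \tau>0 .
\]
Indeed, there are locally finite sets $S_n\subset\RR$ such that $t\in\Gamma$ lies in $K$ exactly
when $t_n\in S_n$ for almost all $n$. Since $K$ has a positive element, $S_n$ has a least positive
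element $\tau_n$ for almost all $n$, and $\tau=(\tau_n)$ is the least positive element of $K$.

Suppose that $k\tau\in\Gamma\setminus K$ for some positive $k\in\sZ$. Let $l_n$ be the least
positive integer with $l_n\tau_n\notin S_n$. Then $2\le l\le k$, so that $(l-1)\tau\in K$ and
$l\tau\in\Gamma\setminus K$. This is impossible, as $\tau\in K$. Hence $K_\tau\subset K$.
Conversely, for $t\in K$ the element $t-\lfloor t/\tau\rfloor\tau$ lies in $K$ and in $[0,\tau)$,
so it is $0$. This proves the claim. Since $qK_\tau=K_{q\tau}$ has index $q$ in $K_\tau$, property
(b) holds.

The groups $K_\tau$ and $K_{\tau'}$ are commensurable exactly when $\tau/\tau'$ is an ordinary
rational number. For the nontrivial direction, commensurability gives $q\tau=k\tau'$ and
$q'\tau'=k'\tau$ with ordinary positive integers $q,q'$ and with $k,k'\in\sZ$. Then $kk'=qq'$, so
$k$ is an ordinary integer.

\medskip\noindent\emph{The structure near each point.} As $\Gamma+\tau\,\sZ=\sR$, a block over
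$K_\tau$ extends uniquely to a block over $\tau\,\sZ$ on $\sR$. Let $\mathcal P$ be the
translation invariant group of functions on $\sR$ generated by all these extensions. We note that
\begin{equation}\label{eq:unique}
P\in\mathcal P\text{ has finite support on some coset }b+\Gamma\quad\Longrightarrow\quad P=0 .
\end{equation}
To see this, translate to $b=0$ and write $P$ as a sum of blocks whose periods have no rational
ratios. Their restrictions to $\Gamma$ are blocks over pairwise incommensurable infinite
subgroups. A nonzero finitely supported function is a block over $\{0\}$. So by
Lemma~\ref{l:positive} the sum representing $P$ is empty.

Let $a\in[-1,1]$ be real. The function $t\mapsto f(a+t)$ on $\Gamma$ belongs to
$\TT\cap\BB(\Gamma)$. By Lemma~\ref{l:blocks},
\begin{equation}\label{eq:monad}
f=P_a+Q_a\quad\text{on }a+\Gamma,
\end{equation}
where $P_a\in\mathcal P$ and $Q_a$ has finite support contained in $a+\Gamma$. Both are finite
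integer combinations of indicators of progressions $b+\tau\,\sZ$ and of points $b$. Replacing each
$b,\tau$ by $b_n,\tau_n$, we get divisors $P_{a,n}$ and $Q_{a,n}$ with limits $P_a$ and $Q_a$. We
use the index $n$ in this way for every such combination.

\medskip\noindent\emph{Patching.} Consider the finite set consisting of $a\pm1$ and of the points
of $[a-1,a+1]$ where $f_n\ne P_{a,n}+Q_{a,n}$. Let $t_n$ be a point of this set nearest to $a$. By
\eqref{eq:monad} we cannot have $\lim t_n=a$. Hence there is a real $\eta_a>0$ such that
$f(t)=P_a(t)+Q_a(t)$ for all $t\in\sR$ with $|t-a|<\eta_a$.

If two of the real intervals $(a-\eta_a,a+\eta_a)$ meet, the corresponding functions $P_a$ are
equal by \eqref{eq:unique}. As $[-1,1]$ is connected, all the $P_a$ equal one function $P$. As it
is compact, finitely many of the intervals cover it. Thus $f-P$ agrees on $\{t\in\sR:|t|\le1\}$
with a finitely supported, integer valued function $Q$. For almost all $n$ it follows that
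\begin{equation}\label{eq:transfer}
f_n=P_n+Q_n\ \text{ on }[-1,1],\qquad Q_n=Q_{0,n}\ \text{ on }[-\eta_0/2,\eta_0/2],
\end{equation}
since otherwise a sequence of points of disagreement would give a point of disagreement in $\sR$.

\medskip\noindent\emph{Positivity.} On $\Gamma$ we have $f=Q_0+P^{(1)}+\dots+P^{(J)}$, where the
$P^{(j)}$ are the blocks over nonzero subgroups given by Lemma~\ref{l:blocks}, and their extensions
have sum $P$. By Lemma~\ref{l:positive}, all the terms are positive definite on $\Gamma$. In
particular $P^{(j)}(0)\ge1$ and $\sum_jP^{(j)}(0)\le M$.

Write $P^{(j)}=\sum_{i\le r}c_i\one_{b_i+\tau\,\sZ}$ with $b_i\in\Gamma$, and let $\Lambda$ be the
subgroup of $\Gamma/K_\tau$ generated by the $b_i$. The relations among these generators form a
subgroup of $\ZZ^r$, which is finitely generated. So for almost all $n$ they all hold among the
$b_{i,n}$ modulo $\tau_n$. For such $n$, every character $\chi$ of $\RR/\tau_n\ZZ$ gives a
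character $b_i\mapsto\chi(b_{i,n})$ of $\Lambda$, whence $\sum_ic_i\chi(b_{i,n})\ge0$. Thus for
almost all $n$ the divisor $P^{(j)}_n$ is a comb with $P^{(j)}_n(0)=P^{(j)}(0)$. The same argument
with $\tau=0$ shows that $Q_{0,n}$ is positive definite.

The sizes of the $P^{(j)}_n$ and of $Q_n$ are bounded independently of $n$. By
\eqref{eq:transfer}, some $f_n$ with $n$ large satisfies the conclusion with $C=n$. This is a
contradiction.
\end{proof}

\section{A comparison lemma of Ganelius type}\label{sec:comparison}

We now compare $\psi$ with an explicit function having the same poles on a segment. The method,
one-sided approximation by functions with compactly supported Fourier transform, is classical; see
\cite{GV} and \cite[Ch.~II.7]{Te}.

Let $d=d_0+d_1+\dots+d_J$, where $d_0$ is a finite divisor and $d_j$ is a comb of period
$\tau_j=2\pi/h_j$. With $D_0,D_j$ as in \eqref{eq:D}, put
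\begin{equation}\label{eq:Psi}
\Psi_d(x)=\sum_\gamma d_0(\gamma)\frac{x^{1+i\gamma}}{1+i\gamma}
+\sum_{j=1}^Jh_j\sum_{k\in\ZZ,\ kh_j\le\log x}D_j(k)e^{kh_j}.
\end{equation}

\begin{lemma}\label{l:compare}
Let $F$ be an Euler product of slope $B$, meromorphic on $[1-iT,1+iT]$, and suppose that $m=d$ on
$[-T,T]$. Let $S$ be the sum of the sizes of $d_0+B\delta,d_1,\dots,d_J$. Then, with an absolute
constant $c$, we have as $x\to\infty$
\[
\frac{|\psi(x)-\Psi_d(x)|}{x}\le cS\Bigg(\frac1T+\sum_{j=1}^J
\frac{h_j}{1+T^2\dist(\log x,h_j\ZZ)^2}\Bigg)+o(1).
\]
\end{lemma}

\begin{proof}
Put $f=m+B\delta$ on $[-T,T]$. Let $\mu$ be the measure with density $D_0+B$ and with additional
masses $h_jD_j(k)$ at the points $kh_j$. Call $\phi$ a test function if
$|\phi(u)|+|\phi'(u)|\ll(1+u^2)^{-1}$ and $\widehat\phi$ vanishes outside $[-T,T]$. For
$h=2\pi/\tau$, Poisson's formula reads
\[
h\sum_{k\in\ZZ}\phi(u-kh)e^{iakh}=\sum_{\gamma\in a+\tau\ZZ}\widehat\phi(\gamma)e^{i\gamma u},
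\]
and therefore
\begin{equation}\label{eq:mu}
\phi*\mu(u)=\sum_{|\gamma|\le T}f(\gamma)\widehat\phi(\gamma)e^{i\gamma u}.
\end{equation}

The function $G(z)=\AAA(1+z)-\sum_{|\gamma|\le T}m(\gamma)/(z-i\gamma)$ is holomorphic on
$[-iT,iT]$. For $\ve>0$, Fourier inversion and \eqref{eq:laplace} give
\begin{align*}
\int\phi(u-v)e^{-\ve v}\,d\nu(v)
={}&\sum_{|\gamma|\le T}f(\gamma)\int_0^\infty\phi(u-v)e^{(i\gamma-\ve)v}\,dv\\
&+\frac1{2\pi}\int_{-T}^T\widehat\phi(t)G(\ve+it)e^{itu}\,dt\\
&+\int_0^\infty\big((1+\ve)\phi+\phi'\big)(u-v)\,\rho(v)e^{-\ve v}\,dv .
\end{align*}
The right side has a finite limit as $\ve\to0^+$. The function $W(u)=(Tu-\sin Tu)/(Tu)^3$ is a
test function with $W(u)\asymp(1+T^2u^2)^{-1}$. By monotone convergence $W*\nu$ is finite. So for
every test function we may let $\ve\to0^+$ on the left by dominated convergence. We then let
$u\to\infty$. The second term on the right tends to $0$ by the Riemann-Lebesgue lemma, and the
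third because $\rho$ is bounded and tends to $0$. The first differs from \eqref{eq:mu} by $o(1)$.
Hence
\begin{equation}\label{eq:close}
\phi*(\nu-\mu)(u)\to0\qquad(u\to\infty).
\end{equation}

Let $E(u)=e^{-u}\one_{[0,\infty)}(u)$. Fix a Schwartz function $\kappa$ with $\widehat\kappa=1$ on
$[-\frac12,\frac12]$ and $\widehat\kappa=0$ outside $[-1,1]$. Define the test function $\phi$ by
$\widehat\phi(t)=\widehat\kappa(t/T)/(1+it)$. Then $|E-\phi|\le1+\|\kappa\|_1$. Up to sign, the
Fourier transform of the continuous function $u^2(E-\phi)(u)$ is the second derivative of
$(1-\widehat\kappa(t/T))/(1+it)$, whose $L^1$ norm is $O(T^{-2})$. Thus $|E-\phi|\le c_1W$ with
$c_1$ absolute. Since $\nu\ge0$, two applications of \eqref{eq:close} give
\[
|E*(\nu-\mu)|\le|\phi*(\nu-\mu)|+c_1W*\nu+c_1W*|\mu|\le2c_1W*|\mu|+o(1).
\]
For $x=e^u$ we have $E*\nu(u)=\psi_1(x)/x=\psi(x)/x+B+o(1)$ and $E*\mu(u)=\Psi_d(x)/x+B$. Finally,
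$|D_0+B|$ and $|D_j|$ are bounded by the respective sizes, and
\[
\sum_{k\in\ZZ}\frac{h}{1+T^2(u-kh)^2}\ll\frac1T+\frac{h}{1+T^2\dist(u,h\ZZ)^2}.\qedhere
\]
\end{proof}

\section{Wiener-Ikehara theorem for Euler products}\label{sec:main}

We first recall two results on trigonometric polynomials. McGehee, Pigno and Smith \cite{MPS}
proved that, for integers $n_1<\dots<n_N$,
\begin{equation}\label{eq:MPS}
\int_0^{2\pi}\Big|\sum_{j=1}^Na_je^{in_ju}\Big|\,du\gg\sum_{j=1}^N\frac{|a_j|}{j}.
\end{equation}
Belov and Konyagin \cite{BK} proved that for every $N\ge3$ there are positive integers
$a_1,\dots,a_N$ and a number $a_0\ll(\log N)^3$ such that
\begin{equation}\label{eq:BK}
a_0+\sum_{k=1}^Na_k\cos ku\ge0\qquad(u\in\RR).
\end{equation}

Our first theorem removes from Theorem~\ref{th:classical} every assumption on the poles.

\begin{theorem}\label{th:global}
Let $F$ be an Euler product of slope $B$, meromorphic at every point of the line $\Re s=1$, and
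put $M=m(0)+B$. Then
\begin{equation}\label{eq:dec}
m=d_0+d_1+\dots+d_J,\qquad 0\le J\le M,
\end{equation}
where $d_1,\dots,d_J$ are combs whose periods have pairwise irrational ratios, and $d_0$ is a
finite divisor with $D_0\ge-B$. The support of $d_0$ has at most $e^{cM}$ points, with $c$
absolute. For every $\ve>0$,
\[
\psi(x)=\Psi_m(x)+o(x)
\]
as $x\to\infty$ subject to $\dist(\log x,h_j\ZZ)\ge\ve$ for $1\le j\le J$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:posdef} the divisor $m+B\delta$ is positive definite.
Proposition~\ref{p:line} gives \eqref{eq:dec}, with $g=d_0+B\delta$ positive definite and
$g(0)\le M$.

Suppose that the support of $g$ has $N\ge1$ points. It contains $0$ and generates a free abelian
group of finite rank. Choose a homomorphism $\ell$ from this group to $\ZZ$ which is injective on
the support. The polynomial $\sum_\gamma g(\gamma)e^{i\ell(\gamma)u}$ is nonnegative and has mean
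$g(0)$. By \eqref{eq:MPS}, $\log(N+1)\ll M$. The support of $d_0$ has at most $N+1$ points, and
this also covers the case $N=0$.

Lemma~\ref{l:compare} applies with $d=m$ for every $T$. We let $x\to\infty$ and then $T\to\infty$.
\end{proof}

The conditions found in Theorem~\ref{th:global} are the only ones.

\begin{theorem}\label{th:converse}
Let $d=d_0+d_1+\dots+d_J$, where $d_1,\dots,d_J$ are combs and $d_0$ is a finite divisor with
$D_0\ge-B$. There are integers $a_p\ge0$, indexed by the rational primes, such that
\[
F(s)=(s-1)^B\prod_p(1-p^{-s})^{-a_p}
\]
is an Euler product of slope $B$, meromorphic for $\Re s>2/3$, with $m=d$.
\end{theorem}

\begin{proof}
Replacing $d_0$ by $d_0+B\delta$, we may assume that $B=0$. Then
$\Phi(x)=\Psi_d(x)-\Psi_d(1)$ is nondecreasing and $O(x)$, and for $\Re z>0$
\[
\int_{(1,\infty)}x^{-1-z}\,d\Phi(x)=\sum_\gamma\frac{d_0(\gamma)}{z-i\gamma}
+\sum_{j=1}^J\ \sum_{0\le a<\tau_j}\frac{d_j(a)h_j}{e^{h_j(z-ia)}-1}.
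\]
The right side is meromorphic in $\CC$. Its poles are simple and purely imaginary, and its residue
at $it$ is $d(t)$.

Put $\vartheta(x)=\sum_{p\le x}a_p\log p$, choosing each $a_p$ in turn as the largest integer with
$\vartheta(p)\le\Phi(p)$. Then $a_p\ge0$. For large $x$ there is a prime in $(x-x^{2/3},x]$, by
\cite{In}. Hence
\[
0\le\Phi(x)-\vartheta(x)\le\Phi(x)-\Phi(x-x^{2/3})+\log x,
\]
and so $\int_X^{2X}(\Phi-\vartheta)\,dx\ll X^{5/3}$. The Mellin-Stieltjes transform of
$\Phi-\vartheta$ therefore continues holomorphically to $\Re s>2/3$. Since $\vartheta(x)\ll x$,
the product converges for $\Re s>1$, and the proper prime powers contribute to $-F'/F$ a function
holomorphic for $\Re s>1/2$. Thus $-F'/F$ continues to $\Re s>2/3$ with only simple poles, of
integer residue $d(t)$ at $1+it$. It follows that $F$ is meromorphic there and that $m=d$.
\end{proof}

\begin{remark}
In this construction $\psi$ makes its large jumps at the primes following the points $e^{kh_j}$.
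So the restriction on $x$ in Theorem~\ref{th:global} cannot be omitted.
\end{remark}

\begin{corollary}\label{c:dichotomy}
In the setting of Theorem~\ref{th:global}, exactly one of the following holds.
\begin{itemize}
\item $F$ has at most $e^{cM}$ distinct zeros and poles on the line, and without restriction on
$x$,
\[
\psi(x)=\sum_\gamma m(\gamma)\frac{x^{1+i\gamma}}{1+i\gamma}+o(x).
\]
\item For some $\tau>0$, all but finitely many points of $1+i\tau\ZZ$ are poles of $F$.
\end{itemize}
For $B=0$ and all large $M$, the first case can occur with more than $\exp(c'M^{1/3})$ poles,
where $c'>0$ is absolute.
\end{corollary}

\begin{proof}
The first case is $J=0$. If $J\ge1$, then $\tau_1\ZZ$ meets the support of each $d_j$ with $j\ne1$
in a finite set. So $m(k\tau_1)=d_1(0)\ge1$ for all but finitely many $k$. For the last assertion
take \eqref{eq:BK} with $N=\lceil\exp(c'M^{1/3})\rceil$ and $c'$ so small that $2a_0\le M$. Then
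apply Theorem~\ref{th:converse} to the divisor $d(0)=M$, $d(\pm k)=a_k$.
\end{proof}

We come to the main result, in which only a segment of the line is used.

\begin{theorem}\label{th:local}
Let $M\ge1$ and $T>0$, and let $C=C(M)$ be the constant of Theorem~\ref{th:interval}. Let $F$ be
an Euler product of slope $B$, meromorphic at every point of $[1-2iT,1+2iT]$, with
$m(0)+B\le M$. Then $m$ agrees on $[-T,T]$ with a divisor $d=d_0+d_1+\dots+d_J$, where
\begin{itemize}
\item $d_1,\dots,d_J$ are combs of size at most $C$, and $J\le\sum_{j\ge1}d_j(0)\le M$;
\item $d_0+B\delta$ is a finite divisor of size at most $C$.
\end{itemize}
For all $x\ge x_0(F,T)$ we have
\begin{equation}\label{eq:localpnt}
|\psi(x)-\Psi_d(x)|\ll_M x\Bigg(\frac1T+\sum_{j=1}^J
\frac{h_j}{1+T^2\dist(\log x,h_j\ZZ)^2}\Bigg).
\end{equation}
Furthermore, there is an Euler product of the form given in Theorem~\ref{th:converse},
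meromorphic on the whole line, which has the same zeros and poles as $F$ on
$[1-iT/C,1+iT/C]$, with the same orders.
\end{theorem}

\begin{proof}
The function $f$ of Proposition~\ref{p:posdef} satisfies the hypotheses of
Theorem~\ref{th:interval}. Subtracting $B\delta$ from the finite divisor which that theorem
provides, we obtain $d$. Lemma~\ref{l:compare}, with $S\le(M+1)C$, gives \eqref{eq:localpnt},
because the term $o(1)$ is eventually less than $1/T$. Finally, $d_0+B\delta$ agrees on
$[-T/C,T/C]$ with a finite positive definite divisor $g$. We apply Theorem~\ref{th:converse} to
$(g-B\delta)+d_1+\dots+d_J$.
\end{proof}

In particular, many zeros or poles on a segment force a long progression with a positive
proportion of poles.

\begin{corollary}
For every $M\ge1$ there is $C_1$ with the following property. In the setting of
Theorem~\ref{th:local}, let $Z$ be the number of distinct zeros and poles of $F$ on
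$[1-iT,1+iT]$. If $Z>C_1$, then for some $\tau>0$ this segment contains at least $Z/C_1$ points of
$1+i\tau\ZZ$, and a proportion at least $1/(3M)$ of these points are poles of $F$.
\end{corollary}

\begin{proof}
If $Z>C+1$, then $J\ge1$. Let $\tau=\tau_1$ be the least of the periods and put
$R=\lceil T/\tau\rceil$. Then $Z\le C+1+3MCR$, so that $R\gg_MZ$. The sequences
$k\mapsto d_j(k\tau)$, $j\ge1$, are positive definite, and the first is constant. Hence
\[
\sum_{|k|<R}\Big(1-\frac{|k|}R\Big)\sum_{j=1}^Jd_j(k\tau)\ge R\,d_1(0)\ge R .
\]
The inner sum is at most $M$, so it is positive for at least $R/M$ values of $k$. All but at most
$C+1$ of these give poles $1+ik\tau$. The segment contains between $2R-1$ and $2R+1$ points of
$1+i\tau\ZZ$, and $R/M-C-1\ge(2R+1)/(3M)$ once $R$ is large in terms of $M$.
\end{proof}

We close with some comments on these results. For $B=0$ and $M=1$, a positive definite divisor is
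a real character of a discrete subgroup of $\RR$. So $m$ is $\delta$, or $\one_{\tau\ZZ}$, or takes
the values $(-1)^k$ at the points $k\tau$ and vanishes elsewhere. The first case is
Theorem~\ref{th:classical}, and the other two are the cases known for additive arithmetical
semigroups \cite{IMW}. Already for $M=2$ there are new possibilities, such as
$\one_{\tau\ZZ}+\one_{\tau'\ZZ}$ with $\tau/\tau'$ irrational, or
$2\cdot\one_{\tau\ZZ}-\one_{a+\tau\ZZ}-\one_{-a+\tau\ZZ}$ with $a/\tau$ irrational.

Both hypotheses are needed. Without integer residues, any nonnegative trigonometric polynomial,
with any number of terms, can serve as the density of $\psi$. Without moderate decrease, the
structure fails by Remark~\ref{r:slow}. Branch points are covered if some power of $F$ is
meromorphic, since the theorems apply to that power.

Two quantitative questions are left open here: an explicit value for $C(M)$, and the true order,
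between $M^{1/3}$ and $M$, of the exponent in Corollary~\ref{c:dichotomy}.

\end{document}
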